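\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A-\arabic{assumption}}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}
\newcommand{\eps}{\varepsilon}

\title[Maronna's estimator for an arbitrary signal in elliptical noise]{Maronna's M-estimator for a Gaussian signal of arbitrary covariance in elliptical noise: a sharp criterion and the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
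We consider Maronna's scatter estimator $\hat C_N$, with weight function $u$, for $n$ observations $y_i=A_Ns_i+\sqrt{\tau_i}w_i$ whose dimension $N$ is proportional to $n$. Kammoun and Alouini proved that $\hat C_N$ is close to a sample covariance matrix with explicit weights, under restrictions on $A_N$ and on the textures $\tau_i$. We give a non-asymptotic version of their theorem in which $A_N$ and the $\tau_i>0$ are arbitrary. The error is governed by two explicit effective dimensions. When $xu(x)$ is concave and bounded away from $n/N$, as they bound it, the weights converge if and only if both dimensions tend to infinity. For Student weights the error is $O(\sqrt{\log q/q})$ with $q=N-\rank A_N+\sum_i\tau_i/\max_i\tau_i$, and this is optimal in the worst case. In the setting of Kammoun and Alouini we obtain the rate $\sqrt{\log n/n}$ and remove the tail condition on the textures.
\end{abstract}
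\maketitle

\section{Introduction}
Maronna's M-estimator \cite{maronna} is a standard substitute for the sample covariance matrix when data are impulsive. It gives each observation a weight that depends on all the others, which makes it hard to analyse when the dimension $N$ is comparable to the sample size $n$. Couillet, Pascal and Silverstein \cite{cps} showed that, for elliptical observations, these weights can be replaced asymptotically by functions of the textures alone. Couillet \cite{spiked} added a signal of fixed rank. Kammoun and Alouini \cite{ka} treated a Gaussian signal whose rank grows with $N$, so that the covariances $B_N+\tau_iI_N$ of the observations are far from proportional to each other.

The theorem of \cite{ka} has no rate. It assumes that $\|B_N\|$ is bounded, that $\frac1N\tr B_N$ is bounded below, and that the empirical law of the textures converges and has little mass near zero. It also inherits from \cite{cps} a condition linking the tail of this law to the weight function. Later work has mostly dealt with other models. Outliers are studied in \cite{morales}. For identically distributed, well concentrated observations, Romanov, Kur and Nadler \cite{rkn} bound the probability of an error $\eps$ on the weights by $Cn^2e^{-cn\eps^2}$, following the study of Tyler's estimator in \cite{zcs}. Louart and Couillet \cite{louart} allow unequal covariances, but for a regularized estimator and textures of bounded mean. None of these results applies to the model of \cite{ka}.

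In this paper we drop the restrictions on the signal covariance and on the textures. The approximation can then fail, and we determine when it does. We prove a deviation bound in which $n$ is replaced by two effective dimensions, with constants that do not depend on $B_N$ or on the $\tau_i$. In the range of $N/n$ considered in \cite{ka}, and for concave $xu(x)$, we show that the divergence of both dimensions is also necessary. Beyond that range we obtain a sufficient condition only.

The proof uses the monotonicity of the fixed point equation, as in \cite{cps,ka}, and the Gaussian tools of \cite{pastur}. We view the weights as a frame scaling and study the graph of squared inner products, an idea that comes from \cite{klr,franks}; sums of leverages over a set of observations are used in \cite{dadush}. Unlike in \cite{klr,franks}, our graph can have an arbitrarily small spectral gap.

{\it Notations:} $\|\cdot\|$ is the Euclidean or spectral norm, $\|\cdot\|_F$ is the Frobenius norm, and $\lambda_1\le\lambda_2\le\cdots$ are the eigenvalues of a Hermitian matrix. For a vector $a$ and a matrix $W$ we put $a(J)=\sum_{i\in J}a_i$ and $W(J,J')=\sum_{i\in J,j\in J'}W_{ij}$. Positive constants $c,C$ may change from line to line. Unless stated otherwise they depend only on the parameters $u,c_\pm,x_0,\kappa$ introduced below. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$.

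\section{Assumptions and Main results}
The observations are
$$
y_i=A_Ns_i+\sqrt{\tau_i}\,w_i\in\mathbb C^N,\qquad i=1,\dots,n,
$$
where $A_N\in\mathbb C^{N\times K}$ and $\tau_i\ge0$ are deterministic. Random textures independent of the $s_i$ and $w_i$ are handled by conditioning. Put $B_N=A_NA_N^*$ and $c_N=N/n$. The estimator $\hat C_N$ is a positive definite solution of
\begin{equation}\label{eq:Z}
Z=\frac1n\sum_{i=1}^nu\Big(\frac1Ny_i^*Z^{-1}y_i\Big)y_iy_i^*.
\end{equation}

\begin{assumption}\label{a1}
$c_-\le c_N\le c_+$, where $0<c_-\le c_+<1$.
\end{assumption}
\begin{assumption}\label{a2}
The function $u:[0,\infty)\to(0,\infty)$ is continuous and non-increasing. The function $\phi(x)=xu(x)$ is non-decreasing, has limit $\phi_\infty\in(1,\infty]$, and is strictly increasing where $\phi<\phi_\infty$.
\end{assumption}
\begin{assumption}\label{a3}
The $s_i\sim\mathcal{CN}(0,I_K)$ and the $w_i$ are all independent, and $w_i$ is uniform on the sphere of radius $\sqrt N$. Either all the $\tau_i$ are positive, or $B_N\ne0$ and the number $n_+$ of positive $\tau_i$ satisfies $n_+\min(1,c_N\phi_\infty)>N-\rank B_N$.
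\end{assumption}

Assumption \ref{a2} covers the Student weights $u(x)=(1+\zeta)/(\zeta+x)$, $\zeta>0$, and the Huber weights $u(x)=\min(1,\phi_\infty/x)$. In both cases $\phi$ is concave. The inequality in \ref{a3} corresponds to the existence condition of Kent and Tyler \cite{kent} for the range of $B_N$.

As in \cite{cps,ka}, let $g(x)=x/(1-c_N\phi(x))$, an increasing bijection from $\{c_N\phi<1\}$ onto $[0,\infty)$. Let $v=u\circ g^{-1}$ and $\psi(x)=xv(x)$. The deterministic system of \cite{ka} is
\begin{equation}\label{eq:delta}
\delta_i=\frac1N\tr(B_N+\tau_iI_N)T_N,\qquad
T_N=\Big(\frac1n\sum_{j=1}^n\frac{v(\delta_j)(B_N+\tau_jI_N)}{1+c_N\psi(\delta_j)}\Big)^{-1}.
\end{equation}
It has a solution by Lemma \ref{lem:exist}, and we fix any one. Define
$$
\hat S_N=\frac1n\sum_{i=1}^nv(\delta_i)y_iy_i^*,\qquad
\Delta_N=\max_i\Big|\log\frac{u(\frac1Ny_i^*\hat C_N^{-1}y_i)}{v(\delta_i)}\Big|.
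$$
In $\Delta_N$ we take the supremum over all solutions of \eqref{eq:Z}, and $\Delta_N=\infty$ if there is none. Every solution satisfies
\begin{equation}\label{eq:loewner}
e^{-\Delta_N}\hat S_N\preceq\hat C_N\preceq e^{\Delta_N}\hat S_N.
\end{equation}

We now define the quantities that control $\Delta_N$. Let
$$
d_i=g^{-1}(\delta_i),\quad \ell_i=c_N\phi(d_i),\quad \omega_i=\tfrac1nu(d_i)(1-\ell_i),\quad \Omega_i=\omega_i(B_N+\tau_iI_N)T_N.
$$
Since $1+c_N\psi(\delta_i)=1/(1-\ell_i)$, system \eqref{eq:delta} says that $\sum_i\Omega_i=I_N$ and $\tr\Omega_i=\ell_i<1$. Put
$$
r_N=\frac1{\max_i\|\Omega_i\|}\in[1,n],\qquad
\kappa_N=\lambda_1\Big(\sum_i(1-\ell_i)\Omega_i\Big)\ge1-c_N\phi_\infty .
$$
The number $r_N$ is the main effective dimension. The second one concerns the strongly down-weighted observations. Fix $x_0$ with $1<\phi(x_0)<\min(\phi_\infty,1/c_+)$, and let
$$
J=\{i:d_i>x_0\},\qquad \Pi=\sum_{i\in J}\Omega_i,
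$$
$$
\gamma_i=(1-\ell_i)\min\Big(1,\inf_{x\in[\frac12,2],\,x\ne1}\frac{\phi(xd_i)-\phi(d_i)}{x-1}\Big)\quad(i\in J),
$$
$$
D=\tr\Pi(I_N-\Pi)+\gamma(J),\qquad r_N'=\frac{D}{\|B_NT_N\|\max_{i\in J}\omega_i},
$$
with $r_N'=\infty$ if $J=\emptyset$ or $B_N=0$. Finally, the regularity of $u$ enters through
$$
\varpi(\eps)=\sup\big\{|\log(u(x)/u(d_i))|:\ i\notin J,\ |\phi(x)-\phi(d_i)|\le\eps\big\}.
$$
As $\eps\to0$, \ref{a2} gives $\varpi(\eps)\to0$ uniformly in $N$, $A_N$ and the textures. For Student and Huber weights, $\varpi(\eps)=O(\eps)$.

\begin{theorem}[Deviation bound]\label{th:main}
Let \ref{a1}--\ref{a3} hold and let $\kappa_N\ge\kappa>0$; this is automatic if $c_+\phi_\infty<1$. Then, for $0<\eps\le1$,
$$
\PP\big(\Delta_N>\eps+\varpi(\eps)\big)\le Cr_N^2e^{-\eps^2r_N/C}+Ce^{-\eps^2r_N'/C},
$$
where $C$ depends only on $u,c_\pm,x_0,\kappa$.
\end{theorem}

The condition $c_+\phi_\infty<1$ is assumed throughout \cite{cps,ka}. Under it, Theorem \ref{th:main} has a converse.

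\begin{theorem}[Sharp criterion]\label{th:iff}
Let \ref{a1}--\ref{a3} hold with $c_+\phi_\infty<1$.
\begin{enumerate}[i)]
\item If $r_N\le cN$, then $\PP(\Delta_N>1)\ge ce^{-Cr_N}$.
\item If $\phi$ is concave, then, as $N\to\infty$,
$$
\Delta_N\to0\ \text{in probability}\quad\Longleftrightarrow\quad\min(r_N,r_N')\to\infty .
$$
\end{enumerate}
\end{theorem}

The effective dimensions can be bounded without solving \eqref{eq:delta}. Let
$$
q_N=N-\rank A_N+\frac{\sum_i\tau_i}{\max_i\tau_i}.
$$
For comparison with \cite{ka} we also introduce the following hypothesis, which is used only where it is mentioned.

\begin{assumption}\label{a4}
The empirical laws $\nu_n$ of the textures are tight, and $\limsup\nu_n([0,\tau_0))<1-\max(c_+,1/\phi_\infty)$ for some $\tau_0>0$. For some $\theta_0\in(0,1]$, the sequence $\lambda_{\lceil\theta_0N\rceil}(B_N)$ is bounded.
\end{assumption}

\begin{proposition}\label{prop:dim}
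Let \ref{a1}--\ref{a3} hold.
\begin{enumerate}[i)]
\item $r_N\gtrsim q_N$. For given textures and a given rank less than $N$, some $A_N$ of that rank has $r_N\asymp q_N$.
\item $r_N'\gtrsim\tr B_N/\|B_N\|$. For Student weights, $r_N'\gtrsim N$.
\item Under \ref{a4}, for a suitable $x_0$ and all large $N$, we have $\min(r_N,r_N')\gtrsim N$, $\kappa_N\gtrsim1$ and $\|T_N^{-1}\|\lesssim1+\|B_N\|$. Here the constants also depend on the bounds in \ref{a4}.
\end{enumerate}
\end{proposition}

\begin{corollary}\label{cor:student}
Let \ref{a1} and \ref{a3} hold, and let $u$ be a Student weight with $c_+(1+\zeta)<1$. If $q_N\to\infty$, then
$$
\Delta_N\le C\sqrt{\log q_N/q_N}
$$
with probability tending to one. For given textures and ranks less than $N$, we have $\Delta_N\to0$ in probability for every choice of $A_N$ if and only if $q_N\to\infty$.
\end{corollary}
\begin{proof}
Combine Theorem \ref{th:main}, Theorem \ref{th:iff}-i) and Proposition \ref{prop:dim}-i), ii).
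\end{proof}

\begin{corollary}\label{cor:ka}
Under \ref{a1}--\ref{a4}, $\Delta_N\to0$ almost surely. If $\varpi(\eps)=O(\eps)$ uniformly in $N$, then $\Delta_N=O(\sqrt{\log n/n})$ almost surely. If $\|B_N\|$ is bounded and $c_+\phi_\infty<1$, both statements also hold for $\|\hat C_N-\hat S_N\|$.
\end{corollary}
\begin{proof}
Use Theorem \ref{th:main}, Proposition \ref{prop:dim}-iii) and the Borel--Cantelli lemma. For the last claim use \eqref{eq:loewner}. In the notation of Section \ref{sec:prelim}, $\|\hat S_N\|\le\|T_N^{-1}\|\|X\|^2/(1-c_+\phi_\infty)$, which is bounded by Proposition \ref{prop:good}.
\end{proof}

The hypotheses of \cite{ka} imply all those of Corollary \ref{cor:ka}. In particular $\varpi(\eps)=O(\eps)$ there, because $\phi$ is $C^1$ with $\phi'>0$ and $\delta_i\ge\frac1N\tr B_NT_N\gtrsim1$. So the main theorem of \cite{ka} holds with rate $\sqrt{\log n/n}$ and without its tail condition. In the relative form \eqref{eq:loewner} it needs neither a bound on $\|B_N\|$ nor $c_+\phi_\infty<1$.

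\section{Examples}
The first example shows that the rate of Corollary \ref{cor:student} cannot be improved, even if one looks only at the matrices and not at the weights.

\begin{theorem}[Optimal rate]\label{th:lower}
Let \ref{a1} hold and let $u$ be a Student weight with $c_+(1+\zeta)<1$. Let $N\ge C$ and $1\le q\le N/2$. Take $K=N-q$ and $B_N=\diag(I_K,0)$. Let $\tau_i=\tau$ for $i\le n_0=\lceil2q/c_N\rceil$ and $\tau_i=0$ otherwise, so that $q_N\asymp q$. For suitable arbitrarily small $\tau>0$, with probability at least $c$, every solution of \eqref{eq:Z} satisfies
$$
\min\big(\Delta_N,\|\hat C_N-\hat S_N\|\big)\ge c\sqrt{\log(2q)/q}.
$$
\end{theorem}

For $q=N/2$ this example satisfies \ref{a4} once the data are divided by $\sqrt\tau$. Hence the rate for $\Delta_N$ in Corollary \ref{cor:ka} is optimal too.

The second example shows that $r_N'$ cannot be left out of the criterion. It uses the following decomposition, which is also the basis of the proofs. Let $\alpha=\sum_i\omega_i$ and $\beta=\sum_i\omega_i\tau_i$, so that $T_N^{-1}=\alpha B_N+\beta I_N$. Then
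\begin{equation}\label{eq:two}
\Omega_i=a_iM+a_i'M',\qquad M=\alpha B_NT_N,\quad M'=I_N-M=\beta T_N,
\end{equation}
where $a_i=\omega_i/\alpha$ and $a_i'=\omega_i\tau_i/\beta$ form probability vectors. Write $m=\tr M$ and $m'=\tr M'$, so that $\ell_i=ma_i+m'a_i'$.

Take $u(x)=\min(1,2/x)$, $n=4N$, $\eta=n^{-3}$ and $J=\{1,\dots,2N-2\}$. Let $M=\diag(1-\eta,0,\dots,0)$. Let $a_1=\eta$, let $a_i=\eta/n$ on the rest of $J$, and define $a_i'$ on $J$ by $\ell_i=\frac12$. Spread the remaining masses of $a$ and $a'$ evenly over $J^c$. These data come from a solution of \eqref{eq:delta} for $B_N=M(I_N-M)^{-1}$ and $\tau_i=a_i'/a_i$: take $d_j=4\ell_j$ and $\alpha=(1-\ell_j)/(na_j)$ for $j\notin J$, and $d_i=1/(n\alpha a_i)$ for $i\in J$. Here $\gamma(J)=0$, $\Pi_{11}\lesssim\eta$ and $m'a'(J^c)\lesssim\eta$. Thus $D\lesssim\eta$ and $r_N'\lesssim1$, whereas $r_N\asymp N$. By Theorem \ref{th:iff}, a signal of rank one can therefore prevent the convergence of Huber's weights. By Corollary \ref{cor:student} it cannot do so for Student weights.

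\section{Proofs}
\subsection{Heuristic Analysis}
Multiply the $i$-th weight in $\hat S_N$ by $e^{t_i}$, and let $L_i(t)$ be the resulting leverage of $y_i$. Equation \eqref{eq:Z} forces $L_i(t)\le\ell_i$ where $t_i>0$, while $L_i(0)$ is close to $\ell_i$. Raising a group of weights moves leverage into that group, so the largest $t_i$ cannot stand out from the others.

This reasoning is not enough when $\phi$ is nearly flat on $J$ and the observations in $J$ are almost decoupled from the rest. All the weights in $J$ can then move together at very little cost. The restoring force has size $D$, which can be arbitrarily small. We show that the fluctuation of the total leverage of $J$ is small even relative to $D$, provided that $D$ is not comparable to the variance of a single coupling entry. This is the role of $r_N'$.

\subsection{Rigorous Proofs}
We drop the index $N$ from $B,T,r,r'$ and assume $\kappa\le\frac12$. By unitary invariance we take $B$ diagonal, and we write the signal as $B^{1/2}s_i$ with $s_i\sim\mathcal{CN}(0,I_N)$.

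\subsubsection{Preliminary Results}\label{sec:prelim}

\begin{lemma}\label{lem:exist}
System \eqref{eq:delta} has a solution.
\end{lemma}
\begin{proof}
Let $\Psi(x)=\int_0^xc_N\phi(g^{-1}(y))\,dy/y$. The critical points of
$$
\sum_i\Psi\Big(\frac1N\tr(B+\tau_iI_N)T\Big)-\log\det T,\qquad T=\diag(e^{\theta_k}),
$$
solve \eqref{eq:delta}. By \ref{a3} there is $\lambda<\min(1,c_N\phi_\infty)$ with $\lambda n>N$ and $\lambda n_+>N-\rank B$. The function $\Psi(x)-\lambda\log_+x$ is bounded below. Let $z=\max_k\theta_k^+$, and let $z'\le z$ be the same maximum over $\{k:B_{kk}>0\}$, with $z'=0$ if $B=0$. Up to an additive constant, the function above is at least
$$
(\lambda n_+-N+\rank B)(z-z')+(\lambda n-N)z'+\sum_k\theta_k^- .
$$
It is thus coercive and has a minimum.
\end{proof}

\begin{lemma}\label{lem:basic}
We have $\frac1N\tr BT\lesssim1$, $n\omega_i\asymp1/(1+\delta_i)$, $\alpha\asymp1$, $a_i\lesssim1/n$ and $a(J^c)\gtrsim1$. For $j\notin J$, $\delta_j\lesssim1$ and $1-\ell_j\gtrsim1$. Moreover $m'a_i'\le1$ for all $i$, $m'a_i'\gtrsim1$ for $i\in J$, and $|J|\lesssim m'\lesssim r$.
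\end{lemma}
\begin{proof}
Since $\sum_i\phi(d_i)=n$, we have $|J|\le n/\phi(x_0)$, and some $d_j$ is at most $x_1=\phi^{-1}(1)<x_0$. Hence $\chi=\frac1N\tr BT\le g(x_1)\lesssim1$. The bounds on $J^c$ follow from $d_j\le x_0$. On $J$ we use $\omega_i=\ell_i/(N\delta_i)$, with $c_-\le\ell_i<1$ and $\delta_i\ge x_0$. This gives the claims on $\omega$, $\alpha$ and $a$.

Next, $m'a_i'=\ell_i(1-\chi/\delta_i)$. On $J$ we have $\chi/\delta_i\le x_1/x_0$, because $g(x)/x$ is non-decreasing. Summing over $J$ gives $|J|\lesssim m'$. Finally $1/r\le\max a_i+\max a_i'\lesssim1/m'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dim}]
i) We have $r\gtrsim m'\ge N-\rank B$. As functions of $\tau_i$, the weight $\omega_i$ is non-increasing and $\omega_i\tau_i=\ell_i\tau_i/(N\delta_i)$ is non-decreasing. So $\max a_i'\le\max\tau_i/\sum\tau_i$, and $r\gtrsim q_N$.

For the converse let $B$ be a large multiple of a projection. Since $\beta\le\alpha\max\tau_i$, we can ensure $m'\le2(N-\rank B)$. For the index $i$ of the largest texture,
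$$
r\le\frac1{a_i'}\asymp\frac{n\beta(1+\delta_i)}{\tau_i}\lesssim\frac{n\beta}{\tau_i}+m'\lesssim q_N .
$$

ii) For $i\in J$ we have $a_i'\gtrsim1/N\gtrsim a_i$, so $\Pi\succeq\Omega_i\succeq c\omega_iI_N$. Hence
\begin{equation}\label{eq:rprime}
r'\gtrsim\frac{\ell(J^c)}{\|BT\|}\gtrsim\frac{\tr BT}{\|BT\|}\ge\frac{\tr B}{\|B\|}.
\end{equation}
Also $\|BT\|\le1/\alpha\lesssim1$. For Student weights $\gamma_i\asymp n\omega_i$ on $J$, so $r'\gtrsim N$.

iii) Choose $x_0$ with $1/\phi(x_0)<1-\limsup\nu_n([0,\tau_0))$. Then $J'=\{j\notin J:\tau_j\ge\tau_0\}$ has at least $cn$ elements, so $\beta\gtrsim1$. By \ref{a4} this gives $m'\gtrsim N$, and hence $r\gtrsim N$. As $a_i'\le1/m'$, tightness provides $C$ with $\sum_{\tau_i\le C}a_i'\ge\frac12$. Therefore $\beta\lesssim1$, and $\Omega_j\succeq(c/n)I_N$ on $J'$. It follows that $\kappa_N\gtrsim1$ and $\ell(J^c)\gtrsim N$, and \eqref{eq:rprime} gives $r'\gtrsim N$.
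\end{proof}

\paragraph{\bf Leverages}
Let $X$ be the matrix with columns $x_i=\sqrt{\omega_i}\,T^{1/2}y_i$. Write $M=\diag(\mu_k)$ and $M'=\diag(\mu_k')$. Then
$$
X_{ki}=\sqrt{\mu_ka_i}\,s_{ki}+\sqrt{\mu_k'a_i'}\,w_{ki},\qquad
\sigma_{ki}^2=\E|X_{ki}|^2=(\Omega_i)_{kk}\le1/r .
$$
The array $(\sigma^2_{ki})$ has row sums $1$ and column sums $\ell_i$. Put $\Lambda_i=1-\ell_i$ and $\Lambda=\diag(\Lambda_i)$. When $X$ has rank $N$, define
$$
H=\begin{pmatrix}0&X\\X^*&-\Lambda\end{pmatrix},\qquad
R=H^{-1}=\begin{pmatrix}G&U\\U^*&-Q\end{pmatrix}.
$$
Here $G^{-1}=X\Lambda^{-1}X^*=T^{1/2}\hat S_NT^{1/2}$, $U=GX\Lambda^{-1}$ and $Q=\Lambda^{-1/2}(I_n-P)\Lambda^{-1/2}$, where $P$ is the orthogonal projection onto the range of $\Lambda^{-1/2}X^*$. We have
\begin{equation}\label{eq:id}
UX^*=I_N,\qquad XQ=0,\qquad U\Lambda U^*=G,\qquad Q\Lambda Q=Q.
\end{equation}
The leverages and the edge weights are
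$$
L_i=P_{ii}=\sum_k\bar X_{ki}U_{ki}=1-\Lambda_iQ_{ii},\qquad
W_{ij}=|P_{ij}|^2=\Lambda_i\Lambda_j|Q_{ij}|^2\quad(i\ne j),
$$
with $W_{ii}=0$. An argument $t\in\mathbb R^n$, as in $L_i(t)$, means that each $\Lambda_j$ is replaced by $\Lambda_je^{-t_j}$.

\begin{proposition}\label{prop:good}
Under the hypotheses of Theorem \ref{th:main}, let $0<\eps\le c$. Outside an event of probability $Cr^2e^{-\eps^2r/C}$:
\begin{itemize}
\item[(P1)] $X$ has rank $N$, $\|H\|+\|R\|\le C$, and $\max_i|Q_{ii}-1|\le\eps$;
\item[(P2)] $\sum_{j\ne i,i'}\Lambda_j|Q_{ij}||Q_{i'j}|\ge c$ for all distinct $i,i'\in J$.
\end{itemize}
If $J\ne\emptyset$, then outside a further event of probability $Ce^{-\eps^2\min(r,r')/C}$:
\begin{itemize}
\item[(P3)] $|L(J)-\ell(J)|<\eps\big(W(J,J^c)+\gamma(J)\big)$.
\end{itemize}
\end{proposition}

\begin{proof}
It suffices to obtain $C\eps$ in place of $\eps$. We may assume $\eps^2r\ge C\log(2r)$ with $C$ large, and for (P3) also $\eps^2r'\ge C$, since otherwise the bounds are trivial. Write $w_i=\sqrt N\tilde w_i/\|\tilde w_i\|$ with $\tilde w_i\sim\mathcal{CN}(0,I_N)$.

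In Steps 1--5 we replace $w_i$ by $\tilde w_i$, so that the entries of $X$ are independent Gaussian variables. Gradients refer to the standardized entries. By Lemma \ref{lem:R}, $\|H\|$ and $\|R\|$ have bounded $L^p$ norms for $p\le cr$. As $dR=-R\,dH\,R$, inequality \eqref{eq:pisier} shows that each entry of $R$ has variance $O(1/r)$.

\smallskip\emph{Step 1: means.} Let $\bar G_k=\E G_{kk}$ and $\bar Q_i=\E Q_{ii}$. Integration by parts gives
$$
\E[\bar X_{ki}U_{ki}]=\sigma_{ki}^2\E[G_{kk}Q_{ii}]=\sigma_{ki}^2\big(\bar G_k\bar Q_i+O(1/r)\big).
$$
Summing over $i$ or over $k$, we get
$$
\bar G_k\sum_i\sigma_{ki}^2\bar Q_i=1+O(1/r),\qquad
\bar Q_i\Big(\Lambda_i+\sum_k\sigma_{ki}^2\bar G_k\Big)=1+O(1/r).
$$
Suppose that the largest of the $\bar G_k$ is $z\ge1$, attained at $k$. Then
$$
1+\frac Cr\ge\sum_i\frac{\sigma_{ki}^2z}{1+\ell_i(z-1)}
=1+(z-1)\sum_i\frac{\sigma_{ki}^2\Lambda_i}{1+\ell_i(z-1)}\ge1+\kappa\frac{z-1}z .
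$$
If the smallest is $z\le1$, the same identity gives $1-C/r\le1-\kappa(1-z)$. Hence all $\bar G_k$ and $\bar Q_i$ equal $1+O(1/r)$, and
\begin{equation}\label{eq:mean}
\E[\bar X_{ki}U_{ki}]=\sigma_{ki}^2\big(1+O(1/r)\big).
\end{equation}

\smallskip\emph{Step 2: the diagonal.} We have
$$
|\nabla Q_{ii}|^2\lesssim\sum_{k,j}\sigma_{kj}^2|U_{ki}|^2|Q_{ji}|^2\le\|R\|^4/r .
$$
Since also $\sigma_{kj}^2\le C/n+\mu_k'/m'$, summation over $i$ gives $\sum_i|\nabla Q_{ii}|^2\lesssim\|R\|^4$. By \eqref{eq:pisier},
$$
\sum_i\E|Q_{ii}-\bar Q_i|^p\le r(Cp/r)^{p/2},\qquad 2\le p\le cr .
$$
Markov's inequality with $p=c\eps^2r$ yields (P1).

\smallskip\emph{Step 3: overlaps.} Let $\I=\{i,i'\}\subset J$. The phase of a column is arbitrary, so $\E Q_{ii'}=0$ and $\E\|Q_{\I\I}-I_2\|^2\lesssim1/r$. A superscript $(\I)$ means that the two columns are removed from $X$. The polynomial $\det H^{(\I)}=\det H\det Q_{\I\I}$ is not identically zero, so it is nonzero almost surely. Block inversion gives
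$$
Q_{\I\I^c}(\Lambda^{(\I)})^{1/2}=-Q_{\I\I}Z,\qquad Z=X_\I^*U^{(\I)}(\Lambda^{(\I)})^{1/2}.
$$
Let $b(Z)=\sum_j|Z_{1j}||Z_{2j}|$, so that the sum in (P2) is $b(Q_{\I\I}Z)$.

Given the other columns, the two rows of $Z$ are independent Gaussian vectors. Since $\Omega_i,\Omega_{i'}\succeq cM'/m'$, \eqref{eq:id} shows that the conditional mean of $b(Z)$ is at least $c\tr(M'G^{(\I)})/m'$. Now $G^{(\I)}\succeq G$, and $\tr(M'G)/m'$ has mean $1+O(1/r)$ and variance $O(1/r)$. So this conditional mean exceeds $c$ with probability at least $\frac12$. By the triangle inequality, the conditional $L^2$ norm of $b(Z)$ is at most $4/\pi$ times its conditional mean. The Paley--Zygmund inequality then gives $\PP(b(Z)\ge c)\ge c$.

When $\|Q_{\I\I}-I_2\|\le\frac12$ we have $|b(Z)-b(Q_{\I\I}Z)|\lesssim\|Q_{\I\I}-I_2\|\|Q\|^2$. As $r$ is large, it follows that $\E b(Q_{\I\I}Z)\gtrsim1$. Now \eqref{eq:tail} and a union bound over $|J|^2\lesssim r^2$ pairs give (P2).

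\smallskip\emph{Step 4: edges.} For $i\ne j$, two integrations by parts give
$$
-\E[Q_{ij}X_{ki}\bar X_{kj}]=\sigma_{ki}^2\sigma_{kj}^2\,\E\big[Q_{ii}G_{kk}Q_{jj}-\bar U_{ki}Q_{ji}U_{kj}\big]
=\sigma_{ki}^2\sigma_{kj}^2\big(1+O(r^{-1/2})\big).
$$
The variables $\bar X_{ki}X_{kj}$, $k\le N$, are orthogonal. By Bessel's inequality,
\begin{equation}\label{eq:bessel}
\E|Q_{ij}|^2\ge\tfrac12\tr\Omega_i\Omega_j .
\end{equation}
Let $\theta=\kappa a(J^c)/4$, and suppose first that $I_N-\Pi\succeq\theta I_N$. For $i\in J$, the sum $\sum_{j\notin J}\Lambda_j|Q_{ij}|^2$ then has mean at least $c$. By \eqref{eq:tail}, all these sums exceed $c/2$ outside an event of probability $Cre^{-cr}$. Thus $W(J,J^c)\gtrsim\Lambda(J)>0$. Since (P1) gives $|L_i-\ell_i|\le\eps\Lambda_i$, we obtain (P3).

\smallskip\emph{Step 5: weak coupling.} Suppose instead that $1-\Pi_{kk}<\theta$ for some $k$. Then $\mu_k\le\kappa/4$. From $\sum_i\sigma_{ki}^2\Lambda_i\ge\kappa$ and $\sigma_{ki}^2\le1/r$ we get
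$$
\sum_{i\in J}a_i'\Lambda_i\ge\kappa/2,\qquad \max_ia_i'\le2/r,
$$
and so $m'\gtrsim r$ by Lemma \ref{lem:basic}. The ratio $a_i'/a_i$ increases with $\tau_i$, whereas $\Lambda_i$ does not increase. Chebyshev's sum inequality therefore gives $\sum_Ja_i\Lambda_i\ge\frac\kappa2a(J)$. Hence $\sum_J\Lambda_i\Omega_i\succeq\frac\kappa2\Pi$, and by \eqref{eq:bessel},
\begin{equation}\label{eq:cutmean}
\E W(J,J^c)+\gamma(J)\gtrsim D .
\end{equation}
Note that $D>0$, because $\Pi\succ0$ and $I_N-\Pi\ne0$ by \ref{a3}.

Let $\K=\{k:\Pi_{kk}\ge\frac12\}$ and $e_{ki}=1_J(i)-1_\K(k)$. The following relations do not depend on the case we are in:
\begin{gather}
\sum_{k,i}|e_{ki}|\sigma_{ki}^2=\sum_k\min(\Pi_{kk},1-\Pi_{kk})\le2D,\label{eq:off}\\
L(J)-|\K|=\sum_{k,i}e_{ki}\bar X_{ki}U_{ki},\qquad \ell(J)-|\K|=\sum_{k,i}e_{ki}\sigma_{ki}^2.\label{eq:flux}
\end{gather}
With \eqref{eq:mean} they give $|\E L(J)-\ell(J)|\lesssim D/r$.

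Let $\rho=\min(r,r')$. We claim that
\begin{equation}\label{eq:small}
\sigma_{ki}^2\lesssim D/\rho\qquad\text{whenever }e_{ki}\ne0 .
\end{equation}
This is clear if $D\ge1$, so let $D<1$. By \eqref{eq:off}, each of $\mu(\K)a(J^c)$, $\mu'(\K^c)a'(J)$ and $\mu'(\K)a'(J^c)$ is at most $2D$. The first two bounds give $\mu(\K)+\mu'(\K^c)\lesssim D$. Thus $\mu'(\K)\ge m'-C\gtrsim r$, and the third gives $a'(J^c)\lesssim D/r$. For $k\in\K$ and $i\notin J$ we obtain $\sigma_{ki}^2\lesssim D/n+D/r$. For $k\notin\K$ and $i\in J$ we have $\mu_k'a_i'\lesssim D/r$, and $\mu_ka_i\le D/r'$ by the definition of $r'$. This proves \eqref{eq:small}.

Let $\mathcal P$ be the coordinate projection of $\mathbb C^N\oplus\mathbb C^n$ onto $\K\cup J$. For a matrix $Z$ of size $N+n$ put
$$
\partial Z=Z\mathcal P-\mathcal PZ,\qquad \|Z\|_\partial=\|Z\|+D^{-1/2}\|\partial Z\|_F .
$$
This norm is submultiplicative, and $\partial R=-R(\partial H)R$. By \eqref{eq:off} and \eqref{eq:small}, $\E\|H\|_\partial\lesssim1$, and $H$ is a $C\rho^{-1/2}$-Lipschitz function of the standardized entries in this norm. So $\|H\|_\partial$ and $\|R\|_\partial$ have bounded $L^p$ norms for $p\le c\rho$. Moreover $\|dR\|_\partial\le\|R\|_\partial^2\|dH\|_\partial$. Now
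\begin{align*}
\frac{L(J)-|\K|}D&=\frac1D\sum_{k,i}e_{ki}\overline{(\partial H)_{ki}}(\partial R)_{ki},\\
\frac{W(J,J^c)}D&=\frac1D\sum_{i\in J,\,j\notin J}\Lambda_i\Lambda_j|(\partial R)_{ij}|^2
\end{align*}
are sesquilinear forms in $(H,R)$ and $(R,R)$, of norm at most one for $\|\cdot\|_\partial$. By \eqref{eq:tail}, both are within $\eps$ of their means outside an event of probability $Ce^{-c\eps^2\rho}$. Together with \eqref{eq:cutmean}, this gives $|L(J)-\ell(J)|\lesssim\eps D$ and $W(J,J^c)+\gamma(J)\gtrsim D$. Hence (P3) holds.

\smallskip\emph{Step 6: return to the sphere.} Passing from $\tilde w_i$ to $w_i$ multiplies the columns of the noise part of $X$ by $\sqrt N/\|\tilde w_i\|$. These factors are all within $\eps$ of $1$ outside an event of probability $2ne^{-c\eps^2N}$. This is at most $Ce^{-c\eps^2r}$, since $r\le n$ and $\eps^2r\ge C\log(2r)$.

The noise part of $H$ has smaller variances than $H$. By Chevet's inequality and the same Lipschitz bounds, it is bounded in $\|\cdot\|$, and in $\|\cdot\|_\partial$ in the case of Step 5, with the same exceptional probabilities. So $H$ changes by $O(\eps)$ in these norms, and by a Neumann series so does $R$. Therefore each $Q_{ii}$, each sum in Steps 3 and 4, and each of the two forms in Step 5 changes by $O(\eps)$.
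\end{proof}

The next lemma is deterministic. From now on we set $\gamma_i=1$ for $i\notin J$.

\begin{lemma}\label{lem:stab}
Assume {\rm(P1)}, {\rm(P2)} and, if $J\neq\emptyset$, {\rm(P3)}. Let $C\eps\le h\le c$. For every $t\in\mathbb R^n$ there are indices $i,j$ such that
$$
t_i>\max t-h,\quad L_i(t)>\ell_i-h\gamma_i,\qquad\quad t_j<\min t+h,\quad L_j(t)<\ell_j+h\gamma_j .
$$
\end{lemma}
\begin{proof}
The function $L_i$ is unchanged when a constant is added to $t$, and $\partial L_i/\partial t_j=-W_{ij}(t)\le0$ for $j\ne i$. Suppose that there is no index $i$ as stated. Let $\xi=(t-\max t+h)_+\in[0,h]^n$ and $\bar W=\int_0^1W(z\xi)\,dz$. If $\xi_i>0$, then $L_i(\xi)\le L_i(t)\le\ell_i-h\gamma_i$. Hence
\begin{equation}\label{eq:sub}
\sum_j\bar W_{ij}(\xi_i-\xi_j)+h\gamma_i\le\ell_i-L_i\le\eps\Lambda_i\qquad\text{if }\xi_i>0 .
\end{equation}
The row sums of $W(t)$ are $L_i(t)(1-L_i(t))\le\frac14$. So \eqref{eq:sub} is impossible when $\gamma_i=1$, and $\xi$ vanishes on $J^c$.

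We need two properties of $\bar W$. First, by (P1), $\|Q(z\xi)-Q\|\lesssim h$. So the $i$-th row of $p_{ij}=\bar W_{ij}/\Lambda_i$ is within $O(h)$ in $\ell^1$ of $(\Lambda_j|Q_{ij}|^2)_{j\ne i}$. By (P2) and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:overlap}
\sum_jp_{ij}\lesssim1,\qquad\sum_j\min(p_{ij},p_{i'j})\gtrsim1\quad\text{for distinct }i,i'\in J .
\end{equation}
Second, let $S_1$ and $S_2$ be the sums of $e^{t_i}x_ix_i^*/\Lambda_i$ over $J$ and $J^c$, and let $S=S_1+S_2$. Then $W(t)(J,J^c)=\tr S^{-1}(S_1S^{-1}S_2)$. The matrix in brackets is the parallel sum of \cite{anderson}. Its quadratic form is $x\mapsto\min_{y+y'=x}(y^*S_1y+y'^*S_2y')$, so it increases with $S_1$ and $S_2$. Consequently $\bar W(J,J^c)\ge e^{-h}W(J,J^c)$.

Let $V=\{\xi\ge h/2\}\subset J$ and $V'=\{\xi\ge3h/4\}$, and choose $i_0$ with $\xi_{i_0}=h$. By \eqref{eq:sub}, $\sum_{j\notin V'}p_{i_0j}\le4\eps/h$. As $\eps/h$ is small, \eqref{eq:overlap} gives $\sum_{j\in V'}p_{ij}\gtrsim1$ for every $i\in J\setminus V$. Thus $\bar W(V',J\setminus V)\gtrsim\Lambda(J\setminus V)$.

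Now sum the first inequality of \eqref{eq:sub} over $i\in V$. The terms with $j\in V$ cancel, so
\begin{align*}
\ell(V)-L(V)&\ge\tfrac h2\bar W(V,J^c)+\tfrac h4\bar W(V',J\setminus V)+h\gamma(V)\\
&\gtrsim h\big(W(J,J^c)+\gamma(J)+\Lambda(J\setminus V)\big).
\end{align*}
In the last step we used $\bar W(J\setminus V,J^c)+\gamma(J\setminus V)\lesssim\Lambda(J\setminus V)$. By (P1) and (P3), the left side is less than $\eps$ times the last bracket. This contradicts $h\ge C\eps$.

For the index $j$, take $\xi=(\min t+h-t)_+$ and integrate along $-z\xi$. This gives \eqref{eq:sub} with $L_i-\ell_i$ in the middle, and the rest is unchanged.
\end{proof}

\subsubsection{Proof of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{th:main}]
We may assume $\eps\le c$. Let $h=c_-\eps/4$, and work on the event of Proposition \ref{prop:good} with $h/C$ in place of $\eps$. For $t\in\mathbb R^n$ put
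$$
Z(t)=\frac1n\sum_ie^{t_i}u(d_i)y_iy_i^*,\quad d_i(t)=\frac1Ny_i^*Z(t)^{-1}y_i,\quad F_i(t)=\log\frac{u(d_i(t))}{u(d_i)} .
$$
The solutions of \eqref{eq:Z} are the matrices $Z(t)$ with $F(t)=t$. For every $t$,
\begin{equation}\label{eq:lev}
L_i(t)=c_N\phi(d_i(t))\,e^{t_i-F_i(t)}.
\end{equation}
Take any $b>\eps+\varpi(\eps)$ and truncate each $F_i$ to $[-b,b]$. By Brouwer's theorem the truncated map has a fixed point. We show that each of its fixed points satisfies $\|t\|_\infty\le\eps+\varpi(\eps)$. The truncation is then inactive, so \eqref{eq:Z} has a solution. Since $b$ is arbitrary, the bound holds for every solution.

Suppose $\max t>h$, and let $i$ be given by Lemma \ref{lem:stab}. Then $0<t_i\le F_i(t)$, so $d_i(t)<d_i$. By \eqref{eq:lev},
$$
0\le\phi(d_i)-\phi(d_i(t))<\gamma_i\eps/4 .
$$
If $i\notin J$, this gives $t_i\le\varpi(\eps)$. If $i\in J$, the definition of $\gamma_i$ gives $d_i(t)>(1-\eps/4)d_i$. As $\phi$ is non-decreasing, $t_i\le\log(d_i/d_i(t))\le\eps/2$. In both cases $\max t\le\eps+\varpi(\eps)$. The bound on $\min t$ follows in the same way from the index $j$.
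\end{proof}

\begin{proof}[Proof of Theorem \ref{th:iff}]
Here all $\Lambda_i\asymp1$.

i) Choose $k,i$ with $\sigma_{ki}^2=1/r$. If $\Delta_N\le1$, there is $t$ with $F(t)=t$ and $\|t\|_\infty\le1$. The projection $P(t)$ dominates the projection onto the line spanned by the $k$-th row alone. Hence
$$
\frac{e^{t_i}|X_{ki}|^2/\Lambda_i}{\sum_je^{t_j}|X_{kj}|^2/\Lambda_j}\le L_i(t)\le c_+\phi_\infty<1 ,
$$
and so $|X_{ki}|^2\le C_1\sum_{j\ne i}|X_{kj}|^2$ for a constant $C_1$.

The last sum is independent of $X_{ki}$ and is at most $2$ with probability at least $\frac12$. One of the two independent symmetric terms of $X_{ki}$ has variance at least $1/(2r)$. Also $\PP(|s_{ki}|^2>x)=e^{-x}$, and $\PP(|w_{ki}|^2>x)=(1-x/N)^{N-1}\ge e^{-2x}$ for $x\le N/2$. Thus $\PP(|X_{ki}|^2>2C_1)\ge\frac12e^{-Cr}$ when $r\le cN$, which proves i).

ii) Sufficiency follows from Theorem \ref{th:main}. Conversely, let $\Delta_N\to0$ in probability. Then $r\to\infty$ by i). Suppose that $r'$ is bounded along a subsequence, and allow constants to depend on this bound. Choose $k$ and $i\in J$ with $\mu_ka_i=D/r'$. Then $D\lesssim\mu_k/n\to0$. Since $\mu(\K)\lesssim D$ by \eqref{eq:off}, we have $k\notin\K$ for large $n$, that is, $e_{ki}=1$.

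Let $Y=(e_{lj}X_{lj})_{l,j}$, and let $Y'$ be $Y$ with its $(k,i)$ entry set to zero. By \eqref{eq:off}, $\E\|Y\|_F^2\le2D$. With probability tending to one, (P1) holds and there is $t$ with $F(t)=t$ and $\|t\|_\infty=o(1)$. In what follows $G,U,Q$ are evaluated at this $t$. They are bounded, and $G_{kk}Q_{ii}\gtrsim1$. The identity $\partial R=-R(\partial H)R$ reads
$$
e_{lj}U_{lj}=(GYQ+UY^*U)_{lj}.
$$
In particular $|U_{ki}|\lesssim\|Y\|_F\to0$ in probability. Insert this identity into \eqref{eq:flux}. The terms that do not involve $Y'$ are $|X_{ki}|^2G_{kk}Q_{ii}+\bar X_{ki}^2U_{ki}^2$, and the others are $O(|X_{ki}|\|Y'\|_F+\|Y'\|_F^2)$. Therefore
$$
\sum_{j\in J}L_j(t)-|\K|\ge c|X_{ki}|^2-C\|Y'\|_F^2 .
$$

On the other hand, for $j\in J$ we have $d_j(t)/d_j=e^{-t_j}L_j(t)/\ell_j\lesssim1$. By concavity,
$$
L_j(t)-\ell_j=c_N\big(\phi(d_j(t))-\phi(d_j)\big)\le C\big(\phi(2d_j)-\phi(d_j)\big)\lesssim\gamma_j .
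$$
Also $\ell(J)-|\K|\le2D$. Hence $|X_{ki}|^2\lesssim D+\|Y'\|_F^2$ with probability tending to one. But $\|Y'\|_F^2\le4D$ with probability at least $\frac12$. Given all variables other than $s_{ki}$, the event $|X_{ki}|^2>xD$ has probability at least $\frac12e^{-xr'}$. For a large fixed $x$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Fix $N$ and let $\tau\to0$ along a sequence on which $a$ and $\ell$ converge. Since $\beta\le\alpha\tau$, we have $M\to\diag(I_K,0)$. For $i\le n_0$ we have $a_i'=1/n_0$, and $\ell_i\ge c_N$ because these $\ell_i$ are the largest. So in the limit $Ka_i=\ell_i-q/n_0\ge c_N/2$. It follows that $u(d_i)\asymp1$ for all $i$.

The columns of $X$ converge to $(\sqrt{a_i}\,s_i',\ 1_{i\le n_0}w_i'/\sqrt{n_0})$. Here $s_i'$ consists of the first $K$ coordinates of $s_i$, and $w_i'$ of the last $q$ coordinates of $w_i$. We prove the probability estimates in this limit. By Fatou's lemma they persist for small $\tau$, with other constants.

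\smallskip\emph{Reduction to leverages.} Let $\hat C_N=Z(t)$ be a solution and let $\vartheta_i=u(d_i)(e^{t_i}-1)$. As $\phi=1+\zeta-\zeta u$, we have $L_i(t)-\ell_i=-c_N\zeta\vartheta_i$. Also $|L_i(t)-L_i|\le\|t\|_\infty/2$. Hence
\begin{equation}\label{eq:red}
\max_i|L_i-\ell_i|\lesssim\min(\|\vartheta\|_\infty,\Delta_N).
\end{equation}
Let $z_i=y_i/\|y_i\|$ and $\Gamma_{ij}=|z_i^*z_j|^2$. In the limit the $z_i$ are independent and uniform on the unit sphere of $\mathbb C^K$. We claim that, with probability $1-o(1)$ as $N\to\infty$,
$$
\|y_i\|^2\asymp n\quad\text{and}\quad\sum_{j\ne i}\Gamma_{ij}^2\lesssim\frac1n\quad\text{for all }i,\qquad\Gamma\succeq\tfrac12I_n .
$$
The first two bounds follow from fourth moments and a union bound. For the third, write $\Gamma=(1-\frac1K)I_n+\frac1K\mathbf 1\mathbf 1^*+\Gamma'$. The matrix $\Gamma'$ has zero diagonal, and its other entries are the inner products of the centred matrices $z_iz_i^*-I_K/K$. The covariance of these matrices is $1/(K(K+1))$ times the identity on traceless Hermitian matrices. Separating the cycles with four distinct indices from the others gives $\E\tr\Gamma'^4\le n^4K^{-6}+Cn^3K^{-4}\to0$, which proves the claim.

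Put $\vartheta_i'=\vartheta_i\|y_i\|^2/n$. Then $(\Gamma\vartheta')_i=z_i^*(\hat C_N-\hat S_N)z_i$. The lower bound on $\Gamma$ gives $\|\vartheta'\|\le2\sqrt n\|\hat C_N-\hat S_N\|$. The bound on its rows then gives
$$
|\vartheta_i'|\le|(\Gamma\vartheta')_i|+C\|\vartheta'\|/\sqrt n\lesssim\|\hat C_N-\hat S_N\| .
$$
By \eqref{eq:red}, it remains to show that $\PP(\mathcal E^c)\ge c$ for a small constant $c_1$, where
$$
\mathcal E=\{\max_i|L_i-\ell_i|\le c_1\eps\},\qquad\eps=\tfrac12\sqrt{\log(2q)/q}.
$$

\smallskip\emph{Change of measure.} We use the classical second moment method for a mixture. For $i\le n_0$, let $\Phi_i$ multiply the last $q$ coordinates of $\tilde w_i$ by $\sqrt{1+\eps}$. This multiplies $w_i'$ by a factor whose square is $(1+\eps)/(1+\eps\|w_i'\|^2/N)$. We have $L_i/(1-L_i)=x_i^*G^{(i)}x_i/\Lambda_i$, where $G^{(i)}\succeq c\|X\|^{-2}I_N$ is computed without column $i$.

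With probability at least $0.9$ we have $\|X\|\le C$ and $cq\le\|w_i'\|^2\le3N/4$. By symmetry, the cross term between $s_i'$ and $w_i'$ in $x_i^*G^{(i)}x_i$ is non-negative with probability at least $\frac12$. On the intersection of these events, $\Phi_i$ raises $L_i/(1-L_i)$ by at least $c\eps$. For small $c_1$ it therefore sends the part of $\mathcal E$ in this intersection into $\mathcal E^c$.

We may assume $\PP(\mathcal E)\ge0.9$. The image of $\PP$ under $\Phi_i$ then gives $\mathcal E^c$ mass at least $0.3$. The densities of these $n_0$ image measures are independent under $\PP$, with mean $1$ and second moment $(1-\eps^2)^{-q}\le2q\le n_0$. Their average thus has second moment at most $2$. The Cauchy--Schwarz inequality gives $2\PP(\mathcal E^c)\ge0.09$.
\end{proof}

\appendix
\section{Technical Lemmas}
We use three standard facts about Gaussian variables.
\begin{itemize}
\item Integration by parts \cite{pastur}: $\E[\bar xf]=\sigma^2\E[\partial f/\partial x]$ for $x\sim\mathcal{CN}(0,\sigma^2)$.
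\item Chevet's inequality \cite{vershynin}: $\E\|SZS'\|\le C(\|S\|\|S'\|_F+\|S\|_F\|S'\|)$ for a standard Gaussian matrix $Z$ and deterministic $S,S'$.
\item Pisier's inequality \cite{pisier}: for a function $f$ of a standard Gaussian vector and $p\ge2$,
\begin{equation}\label{eq:pisier}
\|f-\E f\|_{L^p}\le C\sqrt p\,\|\nabla f\|_{L^p}.
\end{equation}
\end{itemize}
If $\|\nabla f\|_{L^p}\lesssim\rho^{-1/2}$ for $p\le c\rho$, Markov's inequality with $p=c\eps^2\rho$ gives
\begin{equation}\label{eq:tail}
\PP(|f-\E f|>\eps)\le Ce^{-c\eps^2\rho},\qquad0<\eps\le1 .
\end{equation}
The functions of $X$ to which we apply these facts are locally Lipschitz outside the set where $\rank X<N$. This is a proper complex algebraic set, so almost every line parallel to a real coordinate axis avoids it. The moment bounds below therefore place these functions in the required Gaussian Sobolev spaces.

\begin{lemma}\label{lem:smin}
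Let $Y$ have $N_0$ rows and independent $\mathcal{CN}(0,\sigma_{ki}^2)$ entries, where
$$
\sigma_{ki}^2=\mu_ka_i+(1-\mu_k)a_i'\le1/\rho ,
$$
$\mu_k\in[0,1]$, and $a,a'$ are probability vectors. Suppose that the column sums $l_i=\sum_k\sigma^2_{ki}$ are at most $1$, and that $\sum_i\sigma_{ki}^2l_i\le1-\kappa$ for every $k$, with $0<\kappa\le\frac12$. Then $\|Y\|$ and $\|(YY^*)^{-1}\|$ have $L^p$ norms at most $C$ for $1\le p\le\rho/C$, where $C$ depends only on $\kappa$.
\end{lemma}
\begin{proof}
The bound on $\|Y\|$ follows from Chevet's inequality, applied to the two components, and from \eqref{eq:pisier}.

By symmetry assume $\sum_k\mu_k\ge N_0/2$. Let $\K=\{k:\mu_k\ge\frac12\}\ne\emptyset$ and $z=\max(N_0,\rho)$. Then $a_i\le2/z$. For $x\in\mathbb C^{N_0}$,
$$
\E e^{-\|Y^*x\|^2}=e^{-f(x)},\qquad f(x)=\sum_i\log\Big(1+\sum_k\sigma_{ki}^2|x_k|^2\Big).
$$
The logarithm is concave, and $l\mapsto l^{-1}\log(1+ly)=\int_0^y(1+lw)^{-1}dw$ is convex and non-increasing. Discarding zero columns and using Jensen's inequality twice, we get
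$$
f(x)\ge\sum_{k,i}\frac{\sigma_{ki}^2}{l_i}\log(1+l_i|x_k|^2)\ge\frac1{1-\kappa}\sum_k\log\big(1+\tfrac12|x_k|^2\big).
$$
Concavity also gives
$$
f(x)\ge\sum_i\log\big(1+\tfrac12a_i\|x_\K\|^2\big)\ge\frac z2\log\big(1+\|x_\K\|^2/z\big).
$$
Apply the first bound to $(1-\kappa/2)f$ and the second to $\kappa f/2$. With $s=\kappa z/4$,
$$
\E\int\|x_\K\|^{2s}e^{-\|Y^*x\|^2}\frac{dx}{\pi^{N_0}}
\le z^s\Big(\int_0^\infty(1+y/2)^{-1-\kappa/2}dy\Big)^{N_0}=z^s(4/\kappa)^{N_0}.
$$
The expectation is also finite without the factor $\|x_\K\|^{2s}$, so $\Sigma=(YY^*)^{-1}$ exists almost surely. The integral equals $\det\Sigma$ times the mean of $\|x_\K\|^{2s}$ under $\mathcal{CN}(0,\Sigma)$. It is therefore at least $(s/e)^s\|\Sigma_{\K\K}\|^s\det\Sigma$. Hadamard's inequality and the independence of the rows give $\E\det YY^*\le1$. By the Cauchy--Schwarz inequality,
$$
\E\|\Sigma_{\K\K}\|^{\kappa z/8}\le C^z .
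$$

Let $Y'$ consist of the rows outside $\K$, if there are any. It satisfies the hypotheses of the lemma, and $1-\mu_k>\frac12$ on all its rows. The same argument, with the two components exchanged, therefore bounds $\Sigma'=(Y'Y'^*)^{-1}$ in $L^{\kappa\rho/8}$. Finally,
$$
\|x_\K\|\le\|\Sigma_{\K\K}\|^{1/2}\|Y^*x\|,\qquad
\|x_{\K^c}\|\le\|\Sigma'\|^{1/2}\big(\|Y^*x\|+\|Y\|\|x_\K\|\big),
$$
and H\"older's inequality concludes the proof.
\end{proof}

\begin{lemma}\label{lem:R}
Let $\kappa_N\ge\kappa$ and replace $w_i$ by $\tilde w_i$ in $X$. Then $\|H\|$ and $\|R\|$ have bounded $L^p$ norms for $1\le p\le cr$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:smin} applies to $X$. It controls $\|H\|$ and $G\preceq(XX^*)^{-1}$.

Let $\I=\{i:\ell_i\ge1-\kappa/4\}$. If $\I\ne\emptyset$, let $Y=\diag(\ell_i)_{i\in\I}^{-1/2}X_\I^*$. Its variances are at most $2/r$ and have unit row sums. Each row of variances is a convex combination of $\mu/m$ and $\mu'/m'$, the first being absent if $m=0$. Since $\sum_i\sigma_{ki}^2\ell_i\le1-\kappa$, the column sums are at most $(1-\kappa)/(1-\kappa/4)^2\le1-\kappa/2$. So Lemma \ref{lem:smin} applies to $Y$ as well.

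For $y\in\mathbb C^n$ we have $\|y_{\I^c}\|\le2\kappa^{-1/2}\|\Lambda^{1/2}y\|$ and $\|X_\I y_\I\|\le\|Xy\|+\|X\|\|y_{\I^c}\|$. Hence
$$
\|y\|\le\Theta\big(\|Xy\|+\|\Lambda^{1/2}y\|\big)
$$
for a random variable $\Theta$ with bounded $L^p$ norms, $p\le cr$. Apply this on the ranges of $Q$ and $U^*$ and use \eqref{eq:id}. We obtain $\|Q\|\le\Theta^2$ and $\|U\|\le\Theta(1+\|G\|^{1/2})$.
\end{proof}

\end{document}
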